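\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Blow up theorem for Keller-Segel]{A short proof of the blow up theorem for the Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Li and Wang on sequences of solutions to the planar parabolic-elliptic Keller-Segel system: mass concentrates only in atoms of size $8\pi$, and these move by an explicit law when the remaining density is smooth. The only parabolic estimate in the proof is the interior gradient bound for linear equations. We also show by examples that the last two assertions of the original theorem need corrections, caused by the lateral boundary, and we prove them in corrected form.
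\end{abstract}
\keywords{Keller-Segel system; blow up analysis; $\varepsilon$-regularity; mass quantization.}
\subjclass[2020]{35K58, 35B44, 35B33.}

\maketitle
\tableofcontents

\section{Introduction}\label{sec introduction}

\subsection{The blow up theorem}
This paper gives a new proof of the theorem of Chen-Li-Wang \cite[Theorem 1.1]{CLW} on the Keller-Segel system
\begin{equation}\label{eqn}
\left\{
\begin{array}{l}
u_t=\Delta u-\dv(u\nabla v),\\
-\Delta v=u.
\end{array}
\right.
\end{equation}
Their theorem is a parabolic analogue of the results of Brezis-Merle \cite{BM} and Li-Shafrir \cite{LS} on the Liouville equation. The solutions are defined in $Q_1=B_1\times(-1,1)\subset\R^2\times\R$, with no boundary condition. As in \cite[Section 2]{CLW}, the second equation means that
\begin{equation}\label{potential}
\nabla v=K*u,\qquad K(x):=-\frac{x}{2\pi|x|^2},
\end{equation}
where $u(\cdot,t)$ is extended by zero outside $B_1$.

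Let $u_i$ be smooth positive solutions in $Q_1$ with
\begin{equation}\label{mass}
\sup_{-1<t<1}\int_{B_1}u_i(x,t)\,dx\le M.
\end{equation}
Along a subsequence, $u_i\,dx\,dt$ converges weakly on $\overline{B_1}\times(-1,1)$. By \eqref{mass}, the part of the limit on the lateral boundary has the form $\sigma_t\,dt$, with measures $\sigma_t$ on $\partial B_1$ of mass at most $M$. We denote its field by $b(\cdot,t):=K*\sigma_t$. This field vanishes if the sequence is \emph{tight}, that is, if
\[
\lim_{r\to1^-}\limsup_{i\to\infty}\sup_{|t|\le T}\int_{B_1\setminus B_r}u_i(x,t)\,dx=0\qquad\text{for every }T<1.
\]

\begin{thm}\label{main}
Let $u_i$ be smooth positive solutions of \eqref{eqn}, \eqref{potential} in $Q_1$ satisfying \eqref{mass}. A subsequence has the following properties.
\begin{enumerate}
\item For every $t\in(-1,1)$, $u_i(x,t)dx$ converges weakly to a Radon measure $\mu_t$ on $B_1$.
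\item The map $t\mapsto\mu_t$ is weakly continuous.
\item For every $t$ there are $N(t)\le M/(8\pi)$ distinct points $q_j(t)\in B_1$ and a function $0\le\rho(\cdot,t)\in L^1(B_1)$ with
\[
\mu_t=\sum_{j=1}^{N(t)}8\pi\delta_{q_j(t)}+\rho(x,t)dx.
\]
\item The set $\Sigma$ of all points $(q_j(t),t)$ is relatively closed in $Q_1$.
\item In $Q_1\setminus\Sigma$, $\rho$ is $C^\infty$ in $x$, and $\rho$ and all its $x$-derivatives are locally Lipschitz in $(x,t)$. It solves \eqref{eqn} there, in distributions and almost everywhere, with
\begin{equation}\label{limit field}
\nabla v=-4\sum_{j=1}^{N(t)}\frac{x-q_j(t)}{|x-q_j(t)|^2}-\frac1{2\pi}\int_{B_1}\frac{x-y}{|x-y|^2}\rho(y,t)\,dy+b(x,t).
\end{equation}
For a tight sequence, $b=0$ and the solution is classical.
\item Suppose that $\rho$ is smooth in $Q_1$. Then near each of its points $\Sigma$ is the graph of a Lipschitz curve $q_j(t)$, and for almost every $t$,
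\begin{equation}\label{law}
q_j'=4\sum_{k\ne j}\frac{q_k-q_j}{|q_k-q_j|^2}+\frac1{2\pi}\int_{B_1}\frac{y-q_j}{|y-q_j|^2}\rho(y,t)\,dy+b(q_j,t).
\end{equation}
For a tight sequence, $N(t)$ is constant, $q_j\in C^1(-1,1)$, and \eqref{law} holds for every $t$ with $b=0$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk comparison}
Items (1)--(4) are exactly those of \cite{CLW}. Items (5) and (6) differ from the statement printed there in three respects.
\begin{enumerate}
\item[(a)] It is stated in \cite{CLW} that $\rho\in C^\infty(Q_1\setminus\Sigma)$. Smoothness in $t$ is false, even for tight sequences (Example \ref{ex time}). The regularity proved in \cite[Theorem 4.1]{CLW} is $C^{1+\alpha,(1+\alpha)/2}$, which follows from (5).
\item[(b)] It is stated in \cite{CLW} that $N(t)$ is constant in (6) for every sequence. This is false, since atoms can enter through $\partial B_1$ (Example \ref{ex entering}).
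\item[(c)] The formulas in \cite{CLW} are \eqref{limit field} and \eqref{law} without $b$. They are derived from the convergence $\nabla v_i\to K*\mu_t$, asserted at the end of \cite[Section 4]{CLW}. That convergence amounts to $b=0$, and whenever it holds our formulas are the same as theirs. It can fail (Example \ref{ex boundary}), which is why we keep $b$. In that example $\mu_t=0$. We do not decide whether a nonzero $b$ can act on a nonzero $\mu_t$.
\end{enumerate}
On the other hand, \cite[Section 7]{CLW} assumes in (6) that $\rho$ solves its equation across $\Sigma$. We do not need this assumption.
\end{rmk}

\subsection{The method and earlier work}
We know of no proof of the whole theorem other than that of \cite{CLW}. Like that proof, ours starts from the symmetrized weak formulation of Senba-Suzuki \cite{SS1,SS2}. The resulting compactness argument is well known, see Suzuki \cite{Suzuki} and Luckhaus-Sugiyama-Vel\'azquez \cite{LSV}. We shorten each of the three main steps.

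\emph{$\varepsilon$-regularity.} In \cite[Appendix A]{CLW}, following \cite{Suzuki}, this comes from localized entropy and $L^2$ inequalities, two interpolation inequalities and a bootstrap. We rescale at a weighted maximum point. The drift is then bounded, and one linear estimate finishes the proof. The choice of the point is the classical device used by Schoen \cite{Schoen} for harmonic maps; see Pol\'a\v cik-Quittner-Souplet \cite{PQS} for superlinear parabolic equations. A quantitative $\varepsilon$-regularity theorem for \eqref{eqn} was recently obtained by Buseghin-Collot \cite{BC}. We do not use it.

\emph{The value $8\pi$.} Local second moments were used in \cite{SS2} to exclude atoms heavier than $8\pi$. The idea which gives equality is due to \cite{CLW}: a nonnegative moment that vanishes at an interior time has zero derivative there. To differentiate the limiting moment, they construct a tangent flow, prove a clearing out property by $\varepsilon$-regularity, and pass to the limit in six terms. We differentiate only the moments of the smooth solutions, at times selected by a penalized minimum in the spirit of Ekeland \cite{Ekeland}. Neither a tangent flow nor any regularity theory is needed for this step.

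\emph{The dynamical law.} In \cite{CLW} this is derived by localizing the solution, which leads to a more general system with drift and source terms. The derivation also invokes a consequence of two rigidity lemmas \cite[Section 6]{CLW}. We use the first moment, as they do, but simply take a test function that is affine near the atom. For laws of this type in regularized models, see Vel\'azquez \cite{V} and Dolbeault-Schmeiser \cite{DS}.

The last two steps rest on a single observation, Lemma \ref{lem sym}(ii). The weak formulation is known to pass to the limit when there are no atoms, see for instance Fournier-Tardy \cite{FT}. It still does so if the Hessian of the test function is a multiple of the identity at each atom.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$ is a ball for the metric $\dist_p((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$.
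\item $u(t)$ also denotes the measure $u(x,t)dx$. Weak convergence on a set $\Omega$, written $\rightharpoonup$, is tested against $C_c(\Omega)$.
\item Convolutions and the derivatives $\nabla$, $\partial^\alpha$ are taken in $x$ only.
\end{itemize}

Sections \ref{sec setting} and \ref{sec tools} contain the tools. Items (1)--(4) are proved in Sections \ref{sec convergence} and \ref{sec 8pi}, and items (5), (6) in Section \ref{sec limit}. Appendix \ref{sec appendix} contains the examples for Remark \ref{rmk comparison} and plays no part in the proof.

\section{Setting}\label{sec setting}

Since $-\Delta v=u$, the system can be written as
\begin{equation}\label{nondiv}
u_t-\Delta u+(K*u)\cdot\nabla u=u^2.
\end{equation}
The \emph{rescaling of $u$ at $(x_0,t_0)$ by $\lambda$} is
\[
U(y,s):=\lambda^2u(x_0+\lambda y,\,t_0+\lambda^2s).
\]
It solves \eqref{eqn}, \eqref{potential} in the rescaled cylinder, with the same mass bound $M$.

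We use two linear estimates. First, if $w$ is smooth and $E$ is a vector field with
\[
|w|,\ |E|,\ |w_t-\Delta w+E\cdot\nabla w|\le A\qquad\text{in }Q_r,
\]
then
\begin{equation}\label{gradient}
|\nabla w|\le C(A,r)\qquad\text{in }Q_{r/2}.
\end{equation}
This is the interior $W^{2,1}_p$ estimate with $p>4$, followed by the Sobolev embedding; see \cite[Chapter VII]{Lieberman} and \cite[Chapter II, Lemma 3.3]{LSU}. Second, for every integer $k\ge0$,
\begin{equation}\label{field}
\|K*f\|_{C^k(B_{r/2})}\le C(k,r)\left(\|f\|_{C^k(B_r)}+\|f\|_{L^1(\R^2)}\right).
\end{equation}
To see this, write $f=\chi f+(1-\chi)f$ with $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{3r/4}$. Put the derivatives on $\chi f$ in the first term, using $K\in L^1_{loc}$, and on $K$ in the second.

\section{Symmetrization and \texorpdfstring{$\varepsilon$}{epsilon}-regularity}\label{sec tools}

In this section $u$ is a smooth positive solution with mass at most $M$. For $\psi\in C_c^\infty(\R^2)$ and a finite measure $\nu\ge0$ on $\R^2$, put
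\begin{gather*}
\Theta_\psi(x,y):=\frac{(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))}{|x-y|^2},\qquad \Theta_\psi(x,x):=\frac12\Delta\psi(x),\\
\A_\psi(\nu):=\int\Delta\psi\,d\nu-\frac1{4\pi}\iint\Theta_\psi(x,y)\,d\nu(x)\,d\nu(y).
\end{gather*}

\begin{lem}\label{lem sym}
\begin{enumerate}
\item[(i)] If $\psi$ is supported in the disc where $u$ is a solution, then
\[
\frac{d}{dt}\int\psi u\,dx=\A_\psi(u(t)),\qquad |\A_\psi(u(t))|\le C(M)\|\nabla^2\psi\|_\infty .
\]
\item[(ii)] Let $\nu_i\rightharpoonup\nu$ on $\R^2$, with $\nu_i(\R^2)\le M$. If $\nabla^2\psi$ is a multiple of the identity at each atom of $\nu$, then $\A_\psi(\nu_i)\to\A_\psi(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Integration by parts gives
\[
\frac{d}{dt}\int\psi u=\int u\Delta\psi+\iint\nabla\psi(x)\cdot K(x-y)\,u(x,t)u(y,t)\,dx\,dy.
\]
Exchanging $x$ and $y$ and averaging, we get the identity. The bound follows from
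\begin{equation}\label{hessian}
\Theta_\psi(x,y)=\int_0^1e\cdot\nabla^2\psi\big(y+\tau(x-y)\big)e\,d\tau,\qquad e=\frac{x-y}{|x-y|}.
\end{equation}

(ii) The function $\Theta_\psi$ is bounded, tends to zero at infinity in $\R^4$, and is continuous off the diagonal. By \eqref{hessian} it is continuous at $(a,a)$ for each atom $a$ of $\nu$. The rest of the diagonal is $\nu\otimes\nu$-null by Fubini's theorem. So $\Theta_\psi$ is continuous $\nu\otimes\nu$-almost everywhere. Since $\nu_i\otimes\nu_i\rightharpoonup\nu\otimes\nu$ with bounded masses, the integrals converge.
\end{proof}

\begin{thm}\label{thm eps}
There is $\varepsilon_*=\varepsilon_*(M)>0$ with the following property. If $z_0=(x_0,t_0)$, $\overline{Q_r(z_0)}\subset Q_1$ and
\[
\int_{B_r(x_0)}u(x,t)\,dx<\varepsilon_*\qquad\text{for }|t-t_0|<r^2,
\]
then $u\le16r^{-2}$ in $Q_{r/2}(z_0)$.
\end{thm}

\begin{proof}
Let $d(z):=r-\dist_p(z,z_0)$, and let $z_1=(x_1,t_1)$ maximize $d^2u$ on $\overline{Q_r(z_0)}$. It suffices to show that the maximum is at most $4$.

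If it is not, then $\lambda:=u(z_1)^{-1/2}<d(z_1)/2$. In $Q_\lambda(z_1)$ we have $d>d(z_1)/2$, and hence $u\le4u(z_1)$. So the rescaling $U$ of $u$ at $z_1$ by $\lambda$ satisfies
\[
U(0,0)=1,\qquad 0<U\le4\quad\text{in }Q_1.
\]
By \eqref{field}, $|K*U|\le C(M)$ in $Q_{1/2}$. By \eqref{nondiv} and \eqref{gradient}, $|\nabla U|\le L$ in $Q_{1/4}$ for some $L=L(M)\ge2$. Thus $U(\cdot,0)\ge1/2$ in $B_{1/(2L)}$, and
\[
\int_{B_r(x_0)}u(x,t_1)\,dx\ge\int_{B_1}U(y,0)\,dy\ge\frac{\pi}{8L^2}.
\]
This is a contradiction if $\varepsilon_*:=\pi/(8L^2)$.
\end{proof}

\section{Convergence of solutions}\label{sec convergence}

From now on $u_i$ is the sequence in Theorem \ref{main}.

\begin{prop}\label{prop convergence}
Along a subsequence the following hold.
\begin{enumerate}
\item[(A)] There is a weakly continuous family of measures $\mu_t$ on $B_1$, of mass at most $M$, such that $\int\psi u_i(t)\to\int\psi\,d\mu_t$ uniformly in $t$ for each $\psi\in C_c(B_1)$.
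\item[(B)] The set $\Sigma:=\{(x,t)\in Q_1:\mu_t(\{x\})>0\}$ is relatively closed. In $Q_1\setminus\Sigma$, $u_i$ converges to a function $\rho$ locally uniformly with all $x$-derivatives, and each $\partial^\alpha\rho$ is locally Lipschitz in $(x,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) For $\psi\in C_c^\infty(B_1)$, the functions $t\mapsto\int\psi u_i(t)$ are uniformly bounded and uniformly Lipschitz by Lemma \ref{lem sym}(i). By the Arzel\`a-Ascoli theorem, along a subsequence they converge uniformly for a countable set of $\psi$ that is dense in the supremum norm. By \eqref{mass} they then converge uniformly for all $\psi\in C_c(B_1)$. The limits are continuous in $t$, and they define $\mu_t$ by the Riesz theorem.

(B) Let $z_0=(x_0,t_0)\in Q_1\setminus\Sigma$. Choose a cut-off function $\chi$, equal to $1$ near $x_0$, with $\int\chi\,d\mu_{t_0}<\varepsilon_*$. By (A), $\int\chi u_i(t)<\varepsilon_*$ for all large $i$ and all $t$ in a fixed neighborhood of $t_0$. By Theorem \ref{thm eps}, the $u_i$ are uniformly bounded in a neighborhood of $z_0$. That neighborhood cannot meet $\Sigma$, so $\Sigma$ is closed.

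Suppose that the $x$-derivatives of $u_i$ of order at most $k$ are locally uniformly bounded in $Q_1\setminus\Sigma$. We have just shown this for $k=0$. By \eqref{field}, the same holds for $K*u_i$. Differentiating \eqref{nondiv}, we see that
\[
\big(\partial_t-\Delta+(K*u_i)\cdot\nabla\big)\partial^\alpha u_i,\qquad|\alpha|=k,
\]
is locally uniformly bounded. Then \eqref{gradient} bounds the derivatives of order $k+1$. By induction all $\partial^\alpha u_i$ are locally uniformly bounded, and by \eqref{nondiv} so are all $\partial_t\partial^\alpha u_i$. The Arzel\`a-Ascoli theorem gives (B), the limit being determined by (A).
\end{proof}

This proves items (1), (2) and (4). It also shows that $\mu_t$ is the sum of its atoms and $\rho(x,t)dx$.

\section{The mass of an atom}\label{sec 8pi}

Since $\mu_t(B_1)\le M$, item (3) follows from the next proposition.

\begin{prop}\label{prop 8pi}
If $(q,t_0)\in\Sigma$, then $m:=\mu_{t_0}(\{q\})$ equals $8\pi$.
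\end{prop}

\begin{proof}
For each $\varphi\in C_c(\R^2)$,
\[
\lim_{r\to0}\lim_{i\to\infty}\int\varphi\Big(\frac{x-q}{r}\Big)u_i(x,t_0)\,dx=m\varphi(0).
\]
Hence, if $r_i\to0$ slowly enough, the rescalings $U_i$ of $u_i$ at $(q,t_0)$ by $r_i$ satisfy $U_i(0)\rightharpoonup m\delta_0$ on $\R^2$. Their domains exhaust $\R^2\times\R$.

Fix $0\le\psi\in C_c^\infty(\R^2)$ with $\psi(y)=|y|^2$ near $0$, and put
\[
I_i(s):=\int\psi(y)U_i(y,s)\,dy\ge0.
\]
Let $s_i$ minimize $I_i(s)+s^2$ on $[-1,1]$. Then $s_i^2\le I_i(0)\to0$. So for large $i$ the minimum is interior, and $I_i'(s_i)=-2s_i\to0$.

By Lemma \ref{lem sym}(i), $\int\varphi U_i(s_i)-\int\varphi U_i(0)=O(|s_i|)$ for each $\varphi\in C_c^\infty(\R^2)$. Thus $U_i(s_i)\rightharpoonup m\delta_0$ as well. Since $\nabla^2\psi(0)$ is twice the identity, Lemma \ref{lem sym} gives
\[
0=\lim_{i\to\infty}I_i'(s_i)=\lim_{i\to\infty}\A_\psi(U_i(s_i))=\A_\psi(m\delta_0)=4m-\frac{m^2}{2\pi}.
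\]
As $m>0$, we get $m=8\pi$.
\end{proof}

\section{Limit equations}\label{sec limit}

Put $\bar\mu_t:=\mu_t+\sigma_t$. By the definition of $\sigma_t$,
\begin{equation}\label{spacetime}
u_i\,dx\,dt\rightharpoonup\bar\mu_t\,dt\qquad\text{on }\R^2\times(-1,1).
\end{equation}
The field in \eqref{limit field} is $\nabla v=K*\bar\mu_t$, and $-\dv\nabla v=\mu_t$ in $B_1$.

\begin{proof}[Proof of Theorem \ref{main}(5)]
The regularity of $\rho$ is in Proposition \ref{prop convergence}. For $\varphi\in C_c^\infty(Q_1)$ the function $K*\varphi$ is continuous, so \eqref{spacetime} gives $K*u_i\to\nabla v$ in distributions. Outside $\Sigma$, the fields $K*u_i$ are locally uniformly bounded, while $u_i$ and $\nabla u_i$ converge locally uniformly. We can therefore pass to the limit in \eqref{eqn} and \eqref{nondiv}. In particular,
\begin{equation}\label{rho eqn}
\rho_t=\Delta\rho-\nabla v\cdot\nabla\rho+\rho^2\qquad\text{a.e. in }Q_1\setminus\Sigma.
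\end{equation}

For a tight sequence, $\sigma_t=0$ and $\mu_t$ is weakly continuous as a measure on $\R^2$. Near a point of $Q_1\setminus\Sigma$, a cut-off function splits $\mu_t$ into a compactly supported continuous density and a weakly continuous measure supported away from the point. Both parts have fields that are continuous in $(x,t)$ near that point. By \eqref{rho eqn}, $\rho_t$ is then continuous, and the solution is classical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(6)]
{\bf Step 1. $\Sigma$ is locally a graph.} Let $(x_0,t_0)\in\Sigma$. Choose $r$ so that $\overline{B_{2r}(x_0)}\subset B_1$ contains no other atom of $\mu_{t_0}$. The measure $\mu_t-\rho\,dx=8\pi\sum_j\delta_{q_j(t)}$ is weakly continuous, so its masses in $B_r(x_0)$ and $B_{2r}(x_0)$ tend to $8\pi$ as $t\to t_0$. They are multiples of $8\pi$. Hence, for $t$ in a small interval $J$ around $t_0$, there is exactly one atom $q(t)$ in $B_{2r}(x_0)$, and it lies in $B_r(x_0)$. By the same weak continuity, $q$ is continuous. The right hand side of \eqref{law} for this atom is
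\[
F(t):=\big(K*(\bar\mu_t-8\pi\delta_{q(t)})\big)(q(t)),
\]
which is bounded on $J$.

{\bf Step 2. The weak formulation.} Let $\psi\in C_c^\infty(B_{2r}(x_0))$ be affine on $B_r(x_0)$. We claim that
\begin{equation}\label{weak limit}
\frac{d}{dt}\int\psi\,d\mu_t=\A_\psi(\bar\mu_t)\qquad\text{in distributions on }J.
\end{equation}
Take $\eta\in C_c(B_1)$ with $0\le\eta\le1$ and $\eta=1$ near $\supp\psi$. For every finite measure $\nu$,
\[
\A_\psi(\nu)=\A_\psi(\eta\nu)+\int\left[(1-\eta(y))\int\nabla\psi(x)\cdot K(x-y)\,d\nu(x)\right]d\nu(y).
\]
Put $\nu=u_i(t)$. By Lemma \ref{lem sym}, the first term is bounded and tends to $\A_\psi(\eta\mu_t)$ for each $t\in J$. The kernel in the bracket is continuous and compactly supported in $x\in B_1$. So the bracket converges uniformly in $(y,t)\in\overline{B_1}\times J$ by Proposition \ref{prop convergence}(A), and \eqref{spacetime} applies to the outer integral. Thus \eqref{weak limit} follows from Lemma \ref{lem sym}(i).

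{\bf Step 3. The law of motion.} The diagonal contributes nothing to $\A_\psi(\bar\mu_t)$, because $\nabla^2\psi$ vanishes at all atoms. Off the diagonal we may undo the symmetrization, because $\rho$ is locally bounded. This gives
\[
\A_\psi(\bar\mu_t)=\int\rho\Delta\psi+\int\rho\nabla v\cdot\nabla\psi+8\pi\nabla\psi(q)\cdot F.
\]
Testing $-\dv\nabla v=\mu_t$ with $\rho\psi$, we get
\[
\int\rho\nabla v\cdot\nabla\psi=\int\psi\,(\rho^2-\nabla v\cdot\nabla\rho)+8\pi\rho(q,t)\psi(q).
\]
Insert these two identities in \eqref{weak limit}. By \eqref{rho eqn} all the integrals cancel, and what remains is
\[
\frac{d}{dt}\psi(q(t))=\rho(q(t),t)\,\psi(q(t))+\nabla\psi(q(t))\cdot F(t).
\]
Taking $\psi=1$ on $B_r(x_0)$ gives $\rho(q(t),t)=0$. Taking $\psi$ equal to a coordinate function there gives $q'=F$ in distributions. So $q$ is Lipschitz and \eqref{law} holds almost everywhere.

{\bf Step 4. Tight sequences.} In this case, for each $T<1$, the atoms stay in a compact subset of $B_1$ when $|t|\le T$. By Step 1, the projection $\Sigma\to(-1,1)$ is a proper local homeomorphism. Hence $\Sigma$ consists of a fixed number of disjoint graphs over $(-1,1)$. The splitting used in the proof of (5), applied to $\mu_t-8\pi\delta_{q(t)}$, shows that $F$ is continuous. So each $q_j$ is $C^1$, and \eqref{law} holds for every $t$ with $b=0$.
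\end{proof}

The proof of Theorem \ref{main} is complete.

\appendix
\section{Effects of the lateral boundary}\label{sec appendix}

We construct the examples of Remark \ref{rmk comparison} by feeding mass through $\partial B_1$. Let $n$ be the outer normal and $e_1=(1,0)$. For $a>0$ and a smooth $h\ge0$ on $\partial B_1\times\R$ vanishing for $t\le0$, we solve \eqref{eqn}, \eqref{potential} with
\[
\partial_nu-u\,\partial_nv=h\ \text{ on }\partial B_1,\qquad u=W_a:=\frac{8a}{(1+a|x|^2)^2}\ \text{ for }t\le0.
\]
Here $W_a$ is a steady state with zero flux and mass $8\pi a/(1+a)$ in $B_1$, so all compatibility conditions hold. Convolution with $K$ maps $C^{k,\alpha}(\overline{B_1})$ to $C^{k+1,\alpha}(\overline{B_1})$. The Schauder estimates for the Neumann problem \cite[Chapter IV]{LSU} and the contraction principle therefore give a unique local solution, smooth up to the boundary. It is positive by the maximum principle, and it continues as long as it is bounded. It is even in $x$ if $h$ is.

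For $\phi$ smooth up to the boundary, the proof of Lemma \ref{lem sym}(i) gives
\begin{equation}\label{boundary identity}
\frac{d}{dt}\int\phi u=\int\phi_tu+\A_\phi(u(t))+\int_{\partial B_1}(\phi h-u\,\partial_n\phi).
\end{equation}
Let $m(t)$ be the total mass, so that $m'=\int_{\partial B_1}h$. Let $m_S(t)$ be the mass in the strip $S=\{|x_1|<1/2\}$. The next lemma adapts the usual global existence argument for subcritical mass, see \cite{JL,BDP}.

\begin{lem}\label{lem existence}
Let $u$ exist for $t<T\le1$, and let $\theta<1$. Assume either that $m\le8\pi\theta$, or that $u$ is even and $m/2+m_S\le8\pi\theta$. Then $u$ is bounded and H\"older continuous on $\overline{B_1}\times[0,T)$, with bounds depending only on $a$, $\theta$ and $\sup h$. In particular it continues beyond $T$.
\end{lem}

\begin{proof}
Taking $\phi=1-|x|^2$ in \eqref{boundary identity} shows that $\int_0^T\int_{\partial B_1}u\le C$. Put
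\[
v=\frac1{2\pi}\int_{B_1}\log\frac2{|x-y|}\,u(y,t)\,dy,\quad H=\int_{B_1}(u\log u+1),\quad P=\frac12\int_{B_1}uv.
\]
All three integrands are nonnegative, and
\[
(H-P)'=-\int u|\nabla(\log u-v)|^2+\int_{\partial B_1}h(\log u+1-v)\le\int_{\partial B_1}hu.
\]
Hence $H\le P+C$. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL}, applied to the restriction of $u$ to a set $D\subset B_1$ of mass $m_D\le16\pi$, reads
\[
\frac1{4\pi}\iint_{D\times D}\log\frac{2}{|x-y|}\,u(x,t)u(y,t)\le\frac{m_D}{8\pi}\int_D(u\log u+1)+C.
\]
In the first case take $D=B_1$. In the second, add the inequalities for $S\cap B_1$ and the two half discs $\{\pm x_1\ge0\}$; any two points at distance less than $1/2$ lie together in one of these sets. In both cases $P\le\theta H+C$, so $H\le C$.

Since $\partial_nv\le0$ on $\partial B_1$, we have
\[
\frac{d}{dt}\int u^3+\frac83\int|\nabla u^{3/2}|^2\le2\int u^4+3\int_{\partial B_1}hu^2.
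\]
The trace inequality gives $\int_{\partial B_1}u^2\le C\|u^{3/2}\|_{H^1}$. For $f=(u-k)_+$ with $k>1$, the Sobolev inequality gives $\int f^4\le C\|f\|_{L^1}\|u^{3/2}\|_{H^1}^2$, and $\|f\|_{L^1}\le H/\log k$. With $k$ large we obtain $\frac{d}{dt}\int u^3\le C\int u^3+C$. So $u$ is bounded in $L^3$, and $\nabla v$ is bounded. The lemma now follows from the maximum and H\"older estimates for linear conormal problems with bounded coefficients and data \cite[Chapter VI]{Lieberman}.
\end{proof}

\begin{exa}[A tight sequence whose limit is not smooth in time]\label{ex time}
Let $W_a$ have mass $\pi$, and let $h_i=\zeta(it)(1+x_1)$. Here $0\le\zeta\le1$ is smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Then $m\le3\pi$ for $t\le1$. By Lemma \ref{lem existence}, a subsequence of the solutions converges uniformly on $\overline{Q_1}$ to $\rho$. It is tight, and $\Sigma=\emptyset$.

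Suppose that $\rho\in C^\infty(Q_1)$. Then $w=\rho-W_a$ vanishes to infinite order at $t=0$, locally in $B_1$. Subtract the equations \eqref{nondiv} for $\rho$ and $W_a$ at $\xi=e_1/2$, where $\nabla W_a$ is a nonzero multiple of $e_1$. This gives $e_1\cdot(K*w)(\xi,t)=O(t^2)$. So $\int\phi w(t)=O(t^2)$ for any smooth $\phi(y)$ equal to $e_1\cdot K(\xi-y)$ near $\partial B_1$.

On the other hand, integrate \eqref{boundary identity} in time and let $i\to\infty$. Since $W_a$ is stationary and $w(t)\to0$ uniformly as $t\to0^+$,
\[
\int\phi w(t)=t\int_{\partial B_1}e_1\cdot K(\xi-y)(1+y_1)\,dS(y)+o(t)=\frac t2+o(t).
\]
Here we used that the single layer potential of $1+y_1$ equals $x_1/2$ in $B_1$. This is a contradiction.
\end{exa}

\begin{exa}[Atoms entering through the boundary]\label{ex entering}
Let $W_a$ have mass $\varepsilon^2$. Let $h$ be even in $x$ and supported where $0<t<\varepsilon^2$ and $\min_\pm|x\mp e_1|<\varepsilon$. Normalize it so that $m(t)=16\pi-2\varepsilon$ for $t\ge\varepsilon^2$. The constants below do not depend on $\varepsilon$.

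For $0\le t\le1/16$ put $q(t)=\sqrt{1-4t}\,e_1$, so that $q'=8\pi K(2q)$. Take a smooth nondecreasing $\Phi(r)$, equal to $r^2$ on $[0,1/4]$ and constant on $[1/2,\infty)$. Set
\[
\phi(x,t)=\Phi\big(\min_\pm|x\mp q(t)|\big),\qquad V(t)=\int\phi u.
\]
Then $\phi$ is smooth, and $\partial_n\phi\ge0$ on $\partial B_1$ because $|q|\le1$.

Let $u_\pm$ be the restrictions of $u$ to $B_{1/4}(\pm q)$, and let $\kappa$ be their common mass. These discs miss $S$, so $m_S\le m-2\kappa\le16V$. Replacing $u$ by $u_++u_-$ in the interior terms of \eqref{boundary identity} therefore costs at most $CV$, and we get
\[
V'\le\int_{\partial B_1}\phi h+2\Big(4\kappa-\frac{\kappa^2}{2\pi}\Big)+4\int(x-q)\cdot(K*u_--q')\,u_++CV.
\]
We have $|\kappa-8\pi|\le(16\pi-m)/2+8V$. On $B_{1/4}(q)$ we also have
\[
|K*u_-(x)-q'|\le C\big(|\kappa-8\pi|+|x-q|+\sqrt V\big).
\]
Hence $V'\le\int_{\partial B_1}\phi h+C(16\pi-m)+CV$. Since $V(0)\le C\varepsilon^2$ and $\phi\le C\varepsilon^2$ on $\supp h$, Gronwall's inequality gives
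\[
V(t)\le C(\varepsilon^2+\varepsilon t).
\]
So there is $\tau\in(0,1/16)$, independent of small $\varepsilon$, such that $m_S\le\varepsilon/2$ for $t\le\tau$ as long as $u$ exists. Then $m/2+m_S\le8\pi-\varepsilon/2$, and by Lemma \ref{lem existence} the solution exists up to time $\tau$.

As $\varepsilon\to0$, $u(t)$ tends to $0$ for $t\le0$ and to $8\pi(\delta_{q(t)}+\delta_{-q(t)})$ for $0<t<\tau$. Translate time so that $\tau$ becomes $1$. We obtain a sequence in $Q_1$ with $\rho\equiv0$ and $b=0$, for which $N(t)$ jumps from $0$ to $2$.
\end{exa}

\begin{exa}[Mass remaining on the boundary]\label{ex boundary}
Take $W_a$ and $h$ as in Example \ref{ex entering}, but with $h$ supported near $e_1$ only and with final mass $8\pi-\varepsilon$. By Lemma \ref{lem existence} the solution exists up to $t=1$. For $\phi=|x-e_1|^2$, \eqref{boundary identity} gives
\[
\frac{d}{dt}\int\phi u\le\int_{\partial B_1}\phi h+4m-\frac{m^2}{2\pi},
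\]
so $\int\phi u\le C\varepsilon$ for $t\le1$. As $\varepsilon\to0$ we get $\mu_t=0$ for all $t$, while $b(x,t)=8\pi K(x-e_1)$ for $t>0$.
\end{exa}

\end{document}
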